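# Nuclear-spin-selective optical Rabi oscillations with optimal protection against spectral diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract**

Spectral diffusion limits the fidelity of optically driven spin rotations in solids. We determine the least optical energy with which any waveform can rotate the spin of a Λ system by an angle θ, with scattering probability at most $p$ and coherent error at most η, while the optical line lies anywhere within $\pm W$. For small errors and a dipole decay rate $\gamma\ll W$, this energy is asymptotically $16\sin^2(\theta/4)\,\gamma/p+(4/\pi)\sin(\theta/2)\,W\ln(1/\eta)$. The costs of radiative decay and spectral diffusion therefore add, and the second is only logarithmic in the error. We also construct combs of Raman-resonant fields that drive continuous Rabi oscillations at the asymptotically least possible power. These oscillations are nuclear-spin selective and tolerate spectral jumps during the pulse.

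---

Optical transitions give local access to individual spins in diamond and offer a route to coupling them to mechanical motion [1]. In the nitrogen vacancy (NV) center they have been used for dark-state and Raman control [2], holonomic gates [3], and control of a nuclear spin [4]. Golter and Wang demonstrated Rabi oscillations of the NV electron spin that are driven by one detuned pair of optical fields and are conditional on the $^{14}$N nuclear spin [5]. They traced the optical part of the error to jumps of the transition frequency, which change the Rabi frequency from shot to shot.

Each available remedy has a price. Increasing the detuning reduces the coherent error to η at an energy proportional to $1/\eta$. Composite pulses reach arbitrary order [6]. With a single detuning and fixed energy, however, their scattering grows as the square of the total rotation angle, by factors of 9 and 25 for the standard 3π and 5π sequences. Chirped pulses give robust gates but fully populate the excited state [7]. Trains of optical π pulses, recently used to narrow the NV absorption line [8], also populate it. The closest approach to ours is the dynamic elimination scheme of Carrasco *et al.* [9]. It amounts to two Raman pairs with opposite detunings, cancels the first-order sensitivity, and needs an energy proportional to $1/\sqrt\eta$.

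In this paper we find the optimum. We construct nuclear-spin-selective Rabi oscillations for which protection against spectral diffusion costs a power proportional to $\ln(1/\eta)$, with no multiplication of the scattering cost. We then prove a sharp bound that applies to every waveform, including composite, adiabatic, holonomic and numerically optimized pulses. The work is theoretical, and complete proofs are given in the supplement.

We use the three-level model of Ref. [5], in which the $m_s=\pm1$ states couple to the excited state $A_2$. Until a photon is scattered, the two spin amplitudes ψ and the excited amplitude $e$ obey

$$i\dot\psi=\tfrac{\delta}{2}\sigma_z\psi+v\,e,\qquad i\dot e=-z\,e+v^\dagger\psi,\qquad z=x+i\gamma. \tag{1}$$

Here $v(t)=(\Omega_+,\Omega_-)^T/2$ contains the two complex optical Rabi frequencies, and $2\gamma$ is the population decay rate. The Raman detuning δ depends on the nuclear spin. The offset $x$ of the optical line is unknown except that $|x|\le W$. We measure the optical energy, in frequency units, by $E=\int|v|^2dt$.

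A pulse maps an initial spin state ψ to $U\psi$, and the lost norm is the scattering probability. The target is the rotation $R_\theta=e^{i\theta\sigma_x/2}$ for the nuclear state with δ = 0. We require, for every $|x|\le W$,

$$1-|U\psi|^2\le p\ \ \text{for all unit }\psi,\qquad \min_{f\in\mathbb C}\|U-fR_\theta\|\le\eta. \tag{2}$$

The factor $f$ may depend on $x$, so the global phase is free. Equation (2) guarantees a process fidelity of at least $1-p-\eta^2$.

To drive Rabi oscillations we apply several Raman pairs at once:

$$v(t)=\sum_j\sqrt{\Omega_RC_j}\;e^{-i\nu_jt}\,\xi_j. \tag{3}$$

Pair $j$ has detuning $\nu_j$ and weight $C_j>0$. Its bright state $\xi_j$ is one of $\xi_\pm=(1,\pm1)^T/\sqrt2$, selected by the relative phase of its two fields. The mean power is $P=\Omega_R\sum_jC_j$. For a slow drive, the spin follows the effective Hamiltonian

$$K=\frac\delta2\sigma_z-\Omega_R\sum_j\frac{C_j\,\xi_j\xi_j^\dagger}{\nu_j-z}. \tag{4}$$

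Neglecting γ, the Rabi frequency is $\Omega_Rr(x)$ with $r(x)=\sum_j\pm C_j/(\nu_j-x)$, where the sign is that of $\xi_j$. One pair at detuning Δ gives $r=1/(1-x/\Delta)$, as in Ref. [5]. Two pairs at ±Δ give $r=1/(1-x^2/\Delta^2)$, corresponding to Ref. [9].

Our first result is the following. Fix θ > 0 and let $p$, η and $\gamma/W$ tend to zero at any relative rates. There are explicit combs of $O(\ln^2(1/\eta))$ pairs whose energy per rotation θ satisfies

$$\theta\sum_jC_j\le[1+o(1)]\,E_R,\qquad E_R=\theta^2\frac\gamma p+\frac{2\theta}{\pi}W\ln\frac1\eta. \tag{5}$$

If such a comb is switched on for any time $T\le\theta/\Omega_R$, the exact solution of Eq. (1) has a scattering probability of at most $p\,\Omega_RT/\theta+O(\Omega_R)$, and

$$\min_f\big\|U-f\,e^{-iT(\delta\sigma_z-\Omega_R\sigma_x)/2}\big\|\le\eta+O(\Omega_R). \tag{6}$$

These bounds hold even if $x(t)$ drifts or jumps within the band during the pulse. The remainders refer to the slow-drive limit $\Omega_R\to0$, with the comb, the ratio $\delta/\Omega_R$, and a bound on the total variation of $x(t)$ held fixed.

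Equation (6) is the evolution produced by an ideal microwave drive, so it is nuclear-spin selective. With $m_n=0$ on Raman resonance, the $m_n=\pm1$ states have $|\delta|/2\pi=4.4$ MHz. Choose $\Omega_R=|\delta|/\sqrt{4\ell^2-1}$ with integer $\ell\ge1$. A π pulse on the selected state then turns the other two through $2\pi\ell$ and restores their electron spin. For $\ell=3$ this gives $\Omega_R/2\pi=0.74$ MHz, close to the value in Ref. [5]. With one pair, a spectral jump spoils the rotation angle. With the comb, the selected and unselected evolutions are both protected across the band.

A small comb already shows the effect. We take $\gamma/2\pi=7$ MHz and $W/2\pi=250$ MHz, which covers the measured linewidth of Ref. [5]. Place pairs at $\pm\nu_1$ and $\pm\nu_2$, with $\nu_1/2\pi=1400$ MHz and $\nu_2/2\pi=400$ MHz. Give them weights $C_1=253\nu_1/480$ and $C_2=13\nu_2/480$, and assign $\xi_+$ to $\nu_1$ and $-\nu_2$ and $\xi_-$ to the other two. Then

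$$r(x)=1+\frac{x^2(W^2-x^2)}{(\nu_1^2-x^2)(\nu_2^2-x^2)}. \tag{7}$$

At the power used in Ref. [5], the spread of the Rabi frequency falls from ±17% to ±0.20% (Table I). For the same flatness, one pair would need about 80 times more power and two pairs 2.6 times more. The four-pair comb does scatter more. For these parameters, two pairs already leave a single π pulse limited mainly by scattering. Additional pairs matter for broader lines and for long sequences, in which angle errors add coherently.

We now compare the comb with all other forms of optical control. Let $E_{\min}$ be the infimum of $E$ over all square-integrable waveforms of finite duration that satisfy Eq. (2), with δ = 0 and static $x$. There is no restriction on duration, bandwidth, peak power or polarization, and the excited state is not eliminated. Our second result is that, for fixed $0<\theta\le\pi$,

$$E_{\min}=[1+o(1)]\,E_*,\qquad E_*=16\sin^2\frac\theta4\;\frac\gamma p+\frac4\pi\sin\frac\theta2\;W\ln\frac1\eta, \tag{8}$$

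as $p$, η and $\gamma/W$ tend to zero at any relative rates. The lower bound holds for any $\gamma/W$. The bound is attained by a train of 2π hyperbolic-secant pulses, of the kind used singly for spin rotations in Ref. [10].

Equation (8) has three consequences. First, spectral diffusion costs asymptotically nothing whenever $W\ln(1/\eta)\ll\gamma/p$. Second, the first term sets a scattering floor that pulse shaping cannot remove. For a π rotation at the energy used in Ref. [5], it evaluates to $p\approx1.2\%$. Third, the comb is an optimal Rabi drive. Since $\tan(\theta/4)\ge\theta/4$,

$$E_R/E_*\le\frac{\theta}{2\sin(\theta/2)}. \tag{9}$$

The right side is 1.57 at θ = π and 1.11 at θ = π/2, and it tends to 1 at small angles. A Rabi drive must work for every pulse duration, including those that give small angles. The least mean power that sustains protected Rabi oscillations with a scattering rate $\Gamma_{\rm sc}$ is therefore asymptotically

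$$P=\frac{\gamma\,\Omega_R^2}{\Gamma_{\rm sc}}+\frac2\pi\,\Omega_RW\ln\frac1\eta. \tag{10}$$

Each term of Eq. (8) has precedents. The inverse relation between energy and spontaneous-emission error is well known [11], and optimal transfer through a decaying level has been studied [12]. The logarithm is of the Bode–Fano type [13]. Related sum rules fix the energy of two-level NMR pulses [14] and give sharp limits for passive quantum memories [15]. Our construction borrows geometric node spacing from rational approximation and the use of two all-pass functions from phase-splitting networks [16]. To our knowledge, the additive law with its sharp constants, and the drives that attain it, are new.

The results have limits. Equations (5) and (8) are asymptotic, and the model omits other excited states, polarization errors and phonon-induced dephasing. The comb does not correct noise in δ, which caused much of the decay observed in Ref. [5] and restricts how slowly the spin can be driven. The secant train is not designed to be selective. For an isolated selective gate of finite angle, we therefore fix the optimum only to within the factor in Eq. (9).

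In summary, radiative decay and spectral diffusion impose separate, additive energy costs on optical spin rotations, and we have determined both. A comb of Raman pairs reaches the resulting limit for nuclear-spin-selective Rabi oscillations. It requires no measurement or stabilization of the optical line, which may make it useful for emitters in nanomechanical and nanophotonic structures.

**TABLE I.** Three drives with equal $\Omega_R$ and nearly equal power, $\sum_jC_j/2\pi\approx1.5$ GHz. Entries are evaluated from Eq. (4) to leading order in γ, for $|x|/2\pi\le250$ MHz. The spin-averaged scattering per π pulse is $\pi\gamma\sum_jC_j/(\nu_j-x)^2$.

| Drive | Detunings (MHz) | Spread of Rabi frequency | Scattering at center | Scattering at worst edge |
|---|---|---|---|---|
| One pair [5] | 1500 | ±17% | 1.5% | 2.1% |
| Two pairs [9] | ±1500 | ±1.4% | 1.5% | 1.6% |
| Four pairs, Eq. (7) | ±1400, ±400 | ±0.20% | 2.0% | 2.9% |

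**References:**

[1] A. Albrecht, A. Retzker, F. Jelezko, and M. B. Plenio, New J. Phys. **15**, 083014 (2013).

[2] C. G. Yale *et al.*, Proc. Natl. Acad. Sci. USA **110**, 7595 (2013); Y. Chu, M. Markham, D. J. Twitchen, and M. D. Lukin, Phys. Rev. A **91**, 021801 (2015).

[3] B. B. Zhou *et al.*, Phys. Rev. Lett. **119**, 140503 (2017); Y. Sekiguchi *et al.*, Nat. Photonics **11**, 309 (2017).

[4] M. L. Goldman, T. L. Patti, D. Levonian, S. F. Yelin, and M. D. Lukin, Phys. Rev. Lett. **124**, 153203 (2020).

[5] D. A. Golter and H. Wang, "Optically-driven nuclear-spin-selective Rabi oscillations of single electron spins in diamond," arXiv preprint (2013); Phys. Rev. Lett. **112**, 116403 (2014).

[6] S. Wimperis, J. Magn. Reson. A **109**, 221 (1994); H. K. Cummins, G. Llewellyn, and J. A. Jones, Phys. Rev. A **67**, 042308 (2003); G. H. Low, T. J. Yoder, and I. L. Chuang, Phys. Rev. A **89**, 022341 (2014).

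[7] I. Roos and K. Mølmer, Phys. Rev. A **69**, 022321 (2004).

[8] K. Unterguggenberger *et al.*, arXiv:2604.21659 (2026).

[9] S. C. Carrasco, S. Lourette, I. Sola, and V. S. Malinovsky, arXiv:2411.05670 (2024).

[10] S. E. Economou and T. L. Reinecke, Phys. Rev. Lett. **99**, 217401 (2007), based on N. Rosen and C. Zener, Phys. Rev. **40**, 502 (1932).

[11] J. Gea-Banacloche, arXiv:quant-ph/0212027 (2002).

[12] H. Yuan, C. P. Koch, P. Salamon, and D. J. Tannor, Phys. Rev. A **85**, 033417 (2012).

[13] R. M. Fano, J. Franklin Inst. **249**, 57 (1950).

[14] C. L. Epstein, J. Magn. Reson. **167**, 185 (2004); J. F. Magland, arXiv:0903.4363 (2009).

[15] M. V. Churilov, arXiv:2607.10704 (2026).

[16] D. J. Newman, Michigan Math. J. **11**, 11 (1964); S. Darlington, Bell Syst. Tech. J. **29**, 94 (1950).

---

# Supplementary Information

**Derivation of the Drives and of the Energy Bound**

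We first construct two rational functions $G_\pm$. They generate both the comb and the secant train. We then prove the lower bound. A *Herglotz function* is an analytic map of the upper half-plane into itself. Sums of such functions are Herglotz, and so is $-1/g$ if $g$ is. A real rational Herglotz function that is finite at infinity equals a constant plus $\sum_jC_j/(\nu_j-z)$, with real $\nu_j$ and $C_j>0$.

**A flat rational function.** Fix a small ε > 0 and set

$$D=(1+\varepsilon)W,\qquad \Lambda=\frac{\ln(1/\eta)}{\pi/2-3\varepsilon},\qquad n=\lceil\Lambda^2/4\rceil,$$

$$t_j=\frac{(j+\frac12)\pi}{\Lambda},\qquad \mu_j=D\coth t_j,\qquad c_j=\frac{D}{\Lambda\sinh^2t_j}.$$

"The band" means the segment $z=x+i\gamma$ with $|x|\le W$. Limits are taken at fixed ε, and implied constants may depend on ε.

Write $z=D\tanh\zeta$. For small $\gamma/W$, ζ is bounded and $|{\rm Im}\,\zeta|\le\varepsilon$, both on the band and at $z=0$. Consider

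$$J(t)=\frac{\cosh\zeta}{\sinh t\,\cosh(t-\zeta)\,\cos\Lambda t}$$

in the strip $|{\rm Im}\,t|\le d=\pi/2-2\varepsilon$. Its poles are $t=0$, with residue 1, and $t=t_j$, with residue $-(-1)^jc_j/(\mu_j-z)$. On the edges of the strip,

$$|\sinh t|\ge\sin d\,\cosh({\rm Re}\,t),\qquad|\cosh(t-\zeta)|\ge\sin\varepsilon,\qquad|\cos\Lambda t|\ge\sinh\Lambda d.$$

We close the contour with vertical segments midway between poles, whose contributions vanish at infinity. The residue theorem gives

$$\Big|1-\sum_{j\in\mathbb Z}\frac{(-1)^jc_j}{\mu_j-z}\Big|\le\frac{|\cosh\zeta|}{\sin d\,\sin\varepsilon\,\sinh\Lambda d}=O(\eta\,e^{-\varepsilon\Lambda}). \tag{S1}$$

From now on we keep only $-n\le j<n$. The omitted terms have $|t_j|\ge\pi\Lambda/4$ and size $O(e^{-2|t_j|}/\Lambda)$, so they total $O(e^{-\pi\Lambda/2})$. The truncated sum $r_n(z)$ thus equals $1+o(\eta)$ on the band and at $z=0$. Its total weight is

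$$\sum_jc_j\le\frac{D\Lambda}{\pi^2}\sum_{j\in\mathbb Z}\frac1{(j+\frac12)^2}=D\Lambda. \tag{S2}$$

Let $\sum^+$ and $\sum^-$ run over even and odd $j$, and define the Herglotz functions

$$g_\pm(z)=\mp\frac12+\frac1{r_n(0)}{\sum}^{\pm}\frac{c_j}{\mu_j-z}.$$

The substitution $j\to-1-j$ exchanges the parities and reverses $\mu_j$, so $g_\pm(0)=0$. On the band, $g_+-g_-=r_n(z)/r_n(0)-1=o(\eta)$.

We also need a bound on $B_\pm=z/g_\pm$. Since ${\rm Re}\,(1-u)^{-1}\ge1/2$ for $|u|<1$, we have for $|z|<D$

$${\rm Re}\frac{g_\pm}{z}=\frac1{r_n(0)}{\sum}^\pm\frac{c_j}{\mu_j^2}\,{\rm Re}\frac1{1-z/\mu_j}\ge\frac{1}{2r_n(0)}{\sum}^\pm\frac{1}{\Lambda D\cosh^2t_j}=\frac{1+o(1)}{2\pi D}.$$

The last step evaluates a Riemann sum of spacing $2\pi/\Lambda$. Hence $|B_\pm|\le7D$ in this disk for large Λ.

**Reducing the scattering.** For a constant $q>0$, chosen below, define

$$\Delta=(1+\varepsilon)\frac{q\gamma}{p}+\varepsilon W\Lambda,\qquad\frac1{G_\pm}=\frac1{g_\pm}+\frac{2\Delta}{z}. \tag{S3}$$

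The functions $-1/G_\pm$ are sums of Herglotz functions, so $G_\pm$ are Herglotz. Therefore

$$G_\pm(z)=\mp\frac12+\sum_{j:\ \xi_j=\xi_\pm}\frac{C_j}{\nu_j-z}. \tag{S4}$$

This expansion defines the detunings, weights and bright states of the comb. There are at most $2n$ pairs. Comparing the $1/z$ terms of Eq. (S3) at infinity shows that each sign gains a weight $\Delta/2$. Thus

$$\sum_jC_j=\Delta+\frac{\sum_jc_j}{r_n(0)}\le(1+\varepsilon)\frac{q\gamma}p+\frac{1+2\varepsilon+o(1)}{\pi/2-3\varepsilon}\,W\ln\frac1\eta. \tag{S5}$$

Because $\Delta/D\to\infty$, the functions $G_\pm=z/(2\Delta+B_\pm)$ have no poles in $|z|<D$. On the band,

$$G_+-G_-=\frac{g_+-g_-}{(1+2\Delta/B_+)(1+2\Delta/B_-)}=o(\eta). \tag{S6}$$

In the rectangle $|{\rm Re}\,z|\le W$, $0\le{\rm Im}\,z\le\gamma$, Cauchy's estimate gives $zB_\pm'=O(D)$. It follows that $G_\pm'=[1+o(1)]/(2\Delta)$ there. Integrating upward from the real axis, where $G_\pm$ are real, we find on the band

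$$2q\,{\rm Im}\,G_\pm=[1+o(1)]\frac{q\gamma}{\Delta}\le\frac{1+o(1)}{1+\varepsilon}\,p. \tag{S7}$$

If a pole of $G_+$ coincides with a pole of $G_-$, we displace it slightly. Equations (S5)–(S7) are preserved, so the $\nu_j$ may be taken to be distinct.

**Dynamics under the comb.** Take $q=\theta$, fix the comb, and let $\Omega_R\to0$ with $\Omega_RT\le\theta$. Write $H_\delta=\delta\sigma_z/2=O(\Omega_R)$ and let $v_j$ be the terms of Eq. (3). Define

$$u=\sum_j\frac{v_j^\dagger}{z-\nu_j},\qquad h=\sum_j\frac{v_j}{z-\nu_j},\qquad S=\sum_{j\ne k}\frac{v_jv_k^\dagger}{(z-\nu_j)(\nu_j-\nu_k)}.$$

Uniformly on the band, $v$, $u$ and $h$ are $O(\Omega_R^{1/2})$, and $S=O(\Omega_R)$. The same holds for their $x$ derivatives. We take $x(t)$ to be smooth. Our estimates involve only $\int|\dot x|\,dt$, so jumps follow as limits of fast ramps.

By Eq. (1), the quantity $\rho=e-u\psi$ obeys

$$i\dot\rho=-z\rho-u(H_\delta\psi+ve)-i\dot x\,(\partial_xu)\psi.$$

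The first term is damping, $|\psi|\le1$, and $\rho(0)=O(\Omega_R^{1/2})$. Hence

$$|e(t)|\le O(\Omega_R^{1/2})+O(\Omega_R)\int_0^t|e|\,dt',$$

and Grönwall's inequality gives $e=O(\Omega_R^{1/2})$.

Next set $\chi=\psi+he-S\psi$, so that $\chi=\psi+O(\Omega_R)$. Direct differentiation gives the exact identity

$$i\dot\chi=K\psi-S(H_\delta\psi+ve)+i\dot x\,[(\partial_xh)e-(\partial_xS)\psi],$$

with $K$ as in Eq. (4). The difference $i\dot\chi-K\chi$ is $O(\Omega_R^2)+|\dot x|\,O(\Omega_R)$, and its integral over the pulse is $O(\Omega_R)$. The propagator $U_K$ generated by $K$ is a contraction, so Duhamel's formula yields $U=U_K+O(\Omega_R)$.

By Eq. (S4),

$$K=\frac{\delta\sigma_z-\Omega_R\sigma_x}{2}-\frac{\Omega_R}2(G_++G_-)-\frac{\Omega_R}2(G_+-G_-)\sigma_x.$$

The second term is a scalar and produces the factor $f$. The third changes the propagator by at most $(\theta/2)\max|G_+-G_-|\le\eta$. This proves Eq. (6). Under $K$, the squared norm decays at a rate of at most $2\Omega_R\max{\rm Im}\,G_\pm\le p\,\Omega_R/\theta$, which proves the scattering bound. Since ε is arbitrary, Eq. (S5) gives Eq. (5).

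**The secant train.** Now take δ = 0, static $x$, and $q=4\tan(\theta/4)$. Define

$$b_\pm=\frac{1+iqG_\pm/2}{1-iqG_\pm/2}.$$

These rational functions have modulus 1 on the real axis and modulus less than 1 above it. They equal $e^{\mp i\theta/2}$ at infinity. Each therefore factorizes over its zeros $\omega_k+i\kappa_k$, with $\kappa_k>0$:

$$b_\pm=e^{\mp i\theta/2}\prod_k\frac{z-\omega_k-i\kappa_k}{z-\omega_k+i\kappa_k}. \tag{S8}$$

For the pulse $v=\kappa\,{\rm sech}(\kappa t)\,e^{-i\omega t}\xi_\pm$, Eq. (1) has the exact solution

$$\psi=\frac{z-\omega-i\kappa\tanh\kappa t}{z-\omega+i\kappa}\,\xi_\pm,\qquad e=\frac{\kappa\,e^{i\omega t}\,{\rm sech}\,\kappa t}{z-\omega+i\kappa}.$$

This pulse has energy $2\kappa$. It multiplies $\xi_\pm$ by one factor of Eq. (S8) and leaves $\xi_\mp$ unchanged. Applying one pulse per factor gives $U=R_\theta\,{\rm diag}(b_+,b_-)$ in the basis $\xi_\pm$. On the band,

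$$1-|b_\pm|^2\le2q\,{\rm Im}\,G_\pm<p,\qquad|b_+-b_-|\le q\,|G_+-G_-|=o(\eta).$$

Equation (2) thus holds with a margin. The pulse tails are integrable and the evolution is contractive, so truncating each pulse sufficiently far out preserves Eq. (2). Comparing the $1/z$ terms in Eq. (S8), and summing over both signs, gives

$$E\le\sum_k2\kappa_k=\frac{q}{1+q^2/16}\sum_jC_j=2\sin\frac\theta2\sum_jC_j.$$

Together with Eq. (S5), this proves $E_{\min}\le[1+o(1)]E_*$.

**Lower bound for arbitrary waveforms.** Besides Montel's theorem, we use four classical facts [S1, S2].

(a) *Two-constants theorem.* Let $F$ be analytic on a closed half-plane, with $|F|\le1$ there and $|F|\le\eta$ on a boundary segment. Then $|F(z)|\le\eta^{\vartheta/\pi}$, where ϑ is the angle that the segment subtends at $z$.

(b) *Julia–Carathéodory theorem.* Let $b$ be analytic with $|b|\le1$ for ${\rm Re}\,s>0$. Suppose $|\beta|=1$ and $|b(s)-\beta|\le Ms$ for $s>0$. Then $b(s)=\beta[1-ms+o(s)]$ as $s\downarrow0$, with $0\le m\le M$.

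(c) An analytic function with nonnegative real part on ${\rm Re}\,s>0$ is $O(s)$ as $s\to+\infty$.

(d) *Phragmén–Lindelöf principle.* A function of exponential type in a quadrant is bounded if it is bounded at the boundary. A bounded analytic function in a half-plane obeys its boundary bound.

For any admissible waveform, $U(z)$ is entire. Start from $\psi=\xi_\pm$ and $e=0$, and let $e_z(t)$ be the excited amplitude for a parameter $z$ with $y={\rm Im}\,z>0$. Equation (1) gives

$$\frac{d}{dt}\big(\psi_{z'}^\dagger\psi_z+\bar e_{z'}e_z\big)=i(z-\bar z')\,\bar e_{z'}e_z.$$

The excited amplitude decays after the pulse. Integration over all times therefore yields

$$1-\xi_\pm^\dagger U(z')^\dagger U(z)\xi_\pm=-i(z-\bar z')\int\bar e_{z'}e_z\,dt. \tag{S9}$$

In particular, $2y\int|e_z|^2dt=1-|U(z)\xi_\pm|^2$. Set $E_\pm=\int|\xi_\pm^\dagger v|^2dt$, so that $E=E_++E_-$. Integrating the equation for ψ and applying the Cauchy–Schwarz inequality gives

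$$|\xi_\pm^\dagger U(z)\xi_\pm-1|^2\le E_\pm\,\frac{1-|U(z)\xi_\pm|^2}{2y}. \tag{S10}$$

Suppose the lower bound fails. Then there are an ε > 0 and a sequence of problems with $p,\eta\to0$ that admit waveforms with $E\le(1-\varepsilon)E_*$. Rescale time so that $E_*=1$. Along a subsequence,

$$\frac\gamma p\to a,\qquad\frac{2W}\pi\ln\frac1\eta\to w,\qquad16a\sin^2\frac\theta4+2w\sin\frac\theta2=1. \tag{S11}$$

In particular, $\gamma\to0$ and $W\to0$.

By Eq. (2), we can choose phases α such that $V=e^{i\alpha}R_\theta^\dagger U$ satisfies $V(i\gamma)\to I$. In this part of the proof, define

$$b_\pm=\xi_\pm^\dagger V\xi_\pm,\qquad\beta_\pm=e^{i\alpha\mp i\theta/2}.$$

We have $|b_\pm|\le1$ in the upper half-plane and $|b_+-b_-|\le2\eta$ on the band. Along a further subsequence, α and $E_\pm$ converge, and $b_\pm$ converge locally uniformly. We keep the same symbols for the limits. We regard them as functions of $s=i/z$, for which ${\rm Re}\,s=y/|z|^2$.

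The limits obey three constraints, set by the energy, the scattering and the coherent error.

First, for real $s>0$, Eq. (S10) gives

$$|b_\pm-\beta_\pm|^2\le E_\pm s\,(1-|b_\pm|^2)/2\le E_\pm s\,|b_\pm-\beta_\pm|.$$

By (b),

$$b_\pm=\beta_\pm[1-m_\pm s+o(s)],\qquad0\le m_\pm\le E_\pm. \tag{S12}$$

Second, apply the Cauchy–Schwarz inequality to Eq. (S9) with $z'=i\gamma$, using $\int|e_{i\gamma}|^2dt\le p/2\gamma$. In the limit,

$$4a\,({\rm Re}\,s)\,|1-b_\pm|^2\le1-|b_\pm|^2. \tag{S13}$$

Third, apply (a) to $(b_+-b_-)/2$ in the half-plane ${\rm Im}\,z\ge\gamma$. The shrinking band subtends the angle $[1+o(1)]\,2Wy/|z|^2$. In the limit,

$$|b_+-b_-|\le2e^{-w\,{\rm Re}\,s}. \tag{S14}$$

We now subtract the cost of scattering while preserving the decay in Eq. (S14). This step is what makes the two costs add. Define

$$\tilde b_\pm=1-\frac{1-b_\pm}{N_\pm},\qquad N_\pm=1-2as(1-b_\pm).$$

If $b_\pm\equiv1$, then $\tilde b_\pm=N_\pm=1$. Otherwise, $Z=(1+b_\pm)/(1-b_\pm)$ is analytic. Equation (S13) then says that $\tilde Z=Z-4as$ has nonnegative real part, and

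$$\tilde b_\pm=\frac{\tilde Z-1}{\tilde Z+1},\qquad N_\pm=\frac{\tilde Z+1}{Z+1}.$$

In either case, $\tilde b_\pm$ is analytic with $|\tilde b_\pm|\le1$, and $1/N_\pm=O(s)$ as $s\to+\infty$ by (c). Therefore

$$\tilde b_+-\tilde b_-=\frac{b_+-b_-}{N_+N_-}=O(s^2e^{-ws}),\qquad s\to+\infty. \tag{S15}$$

At small $s$, the identity $(1-\beta)^2=-\beta|1-\beta|^2$ for $|\beta|=1$ turns Eq. (S12) into

$$\tilde b_\pm=\beta_\pm[1-\tilde m_\pm s+o(s)],\qquad\tilde m_\pm=m_\pm-2a|1-\beta_\pm|^2. \tag{S16}$$

It remains to bound $\tilde m_++\tilde m_-$. Consider the automorphism of the unit disk

$$\phi(b)=\frac{b-k}{1-kb},\qquad k=\frac{\cos(\theta/2)}{1+\sin(\theta/2)}.$$

It sends $e^{\mp i\theta/2}$ to $\mp i$, and $b\,\phi'(b)/\phi(b)=1/\sin(\theta/2)$ at both points. The function

$$\Phi=\frac i2\Big[\phi(e^{-i\alpha}\tilde b_+)-\phi(e^{-i\alpha}\tilde b_-)\Big]$$

thus satisfies $|\Phi|\le1$ and

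$$\Phi(s)=1-\frac{\tilde m_++\tilde m_-}{2\sin(\theta/2)}\,s+o(s),\qquad s\downarrow0. \tag{S17}$$

The map ϕ is Lipschitz on the closed disk. By Eq. (S15), $e^{w's}\Phi$ is therefore bounded on the positive real axis for every $w'<w$. It is also of exponential type and bounded by 1 at the imaginary axis. Applying (d) to the two quadrants and then to the half-plane gives $|e^{w's}\Phi|\le1$. Hence $|\Phi(s)|\le e^{-ws}$ for $s>0$, and Eq. (S17) forces

$$\tilde m_++\tilde m_-\ge2w\sin(\theta/2).$$

Finally,

$$|1-\beta_+|^2+|1-\beta_-|^2=4-4\cos\alpha\cos\frac\theta2\ge8\sin^2\frac\theta4.$$

Combining the last two inequalities with Eqs. (S11), (S12) and (S16) gives

$$1-\varepsilon\ge E_++E_-\ge m_++m_-\ge16a\sin^2\frac\theta4+2w\sin\frac\theta2=1.$$

This contradiction proves $E_{\min}\ge[1-o(1)]E_*$ and completes the proof of Eq. (8).
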